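\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newenvironment{aside}{\begin{quote}\footnotesize}{\end{quote}}

\newcommand{\E}{\mathcal{E}}
\newcommand{\sE}{\underline{\mathcal{E}}}
\newcommand{\Em}{\mathcal{E}^{\mathrm{mono}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ul}{\underline}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\oi}[2]{\mathopen{]}#1,#2\mathclose{[}}
\DeclareMathOperator{\tp}{top}
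\DeclareMathOperator{\Ob}{Ob}

\begin{document}
\title{The shapes over which stable diagrams lift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the finite categories $D$ such that, for every Frobenius category $\E$, every diagram of shape $D$ in the stable category $\sE$ is isomorphic to the image of a commutative diagram of pure monomorphisms in $\E$. They are the categories of Hochschild--Mitchell dimension at most $2$ in which all morphisms are monomorphisms. For a poset, this amounts to the absence of a combinatorial configuration that we call a \emph{detour}. A poset with a detour carries a non-liftable diagram in \emph{every} stable category that is not von Neumann regular. This replaces K\"unzer's sufficient condition of ind-flatness by a necessary and sufficient one. We also treat infinite shapes, and show that K\"unzer's sufficient condition for $1$-epimorphy is necessary.
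\end{abstract}

{\footnotesize\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

\subsection{The problem}

Let $\E$ be a Frobenius category with stable category $\sE$, and let $D$ be a small category. Write $\E(D)$ and $\sE(D)$ for the categories of diagrams of shape $D$, and $\Em(D)\subseteq\E(D)$ for the full subcategory of diagrams that consist of pure monomorphisms. A \emph{lift} of $X\in\sE(D)$ is a diagram $Y\in\E(D)$ whose image $\ul Y$ in $\sE(D)$ is isomorphic to $X$. The residue class functor
\[
\Em(D)\longrightarrow\sE(D) \tag{$*$}
\]
is \emph{dense} if every $X$ has a lift in $\Em(D)$.

\textsc{K\"unzer} \cite[\S3]{Ku} proved that $(*)$ is dense if $D$ is a finite poset that is \emph{ind-flat}; the definition is recalled in Section \ref{SecWork}. He left open how to characterise the shapes for which $(*)$ is always dense, and in particular whether the cube is such a shape. We give the characterisation for all finite categories and for all posets.

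\subsection{Problems that remain open}

\subsubsection{Regular stable categories}

Call $\sE$ \emph{regular} if for each of its morphisms $\alpha$ there is a morphism $\beta$ with $\alpha\beta\alpha=\alpha$. For a finite poset $D$ and a single Frobenius category $\E$, our results decide whether $(*)$ is dense, except when $\sE$ is regular and $D$ has a detour. In that case density may hold (Example \ref{ExRegular}), and we have no criterion.

\subsubsection{Lifts by arbitrary morphisms}

We determine the shapes for which $\E(D)\to\sE(D)$ is dense for all $\E$ with exact coproducts. Without coproducts, we do not settle this variant for finite categories $D$ that contain a morphism which is not a monomorphism.

\subsection{Motivation}

Cones and iterated cones are formed from commutative diagrams in $\E$, whereas the triangulated category $\sE$ only supplies stably commutative ones. Density tells us for which shapes we may pass from the latter to the former.

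There are reasons to expect the Hochschild--Mitchell dimension $\dim D$ to govern this passage. For diagrams of spaces, \textsc{Dwyer}, \textsc{Kan} and \textsc{Smith} \cite{DKS} found obstructions in cohomological degrees $\ge3$, which led K\"unzer to ask about such a connection \cite[\S5]{Ku}. For derived categories of Grothendieck categories, \textsc{Rizzardo} and \textsc{Van den Bergh} \cite[Prop.~B]{RV} lifted actions of algebras of Hochschild dimension $\le2$ over a field. Our task is to obtain strict lifts in an arbitrary Frobenius category, where infinite sums are unavailable, and to prove that \emph{every} remaining shape fails. Section \ref{SecWork} compares our results with earlier work and names the sources of the methods.

\subsection{Results}

We call $D$ \emph{monic} if all its morphisms are monomorphisms, and \emph{lower finite} if each object is the target of only finitely many morphisms. Posets are monic, and finite categories are lower finite.

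\medskip\noindent
\textbf{Theorem A} (Theorem \ref{ThCat}). \textit{Let $D$ be a lower finite category. Then $(*)$ is dense for all Frobenius categories $\E$ if and only if $D$ is monic and $\dim D\le2$. If only Frobenius categories with exact coproducts are admitted, the same holds for every small category $D$.}
\medskip

A \emph{detour} in a poset is a triple $s<v<t$ such that two different connected components of $\{a: v<a<t\}$ lie in the same connected component of $\{a: s<a<t,\ a\not\le v\}$.

\medskip\noindent
\textbf{Theorem B} (Theorem \ref{ThPoset}). \textit{Let $D$ be a lower finite poset. If $D$ has no detour, then $(*)$ is dense for every $\E$. If $D$ has a detour, then not even $\E(D)\to\sE(D)$ is dense, for any $\E$ such that $\sE$ is not regular.}
\medskip

Ind-flat posets have no detours (Proposition \ref{PropFlat}), and the converse fails (Example \ref{ExNotFlat}). So Theorem B strictly contains the main theorem of \cite{Ku}.

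A finite poset is a \emph{quasitree} if its open intervals are linearly ordered. For quasitrees, $(*)$ is \emph{$1$-epimorphic} by \cite[\S4]{Ku}. This condition cannot be relaxed.

\medskip\noindent
\textbf{Theorem C} (Theorem \ref{ThEpi}). \textit{Let $D$ be a finite poset and let $\sE\ne0$. Then $(*)$ is $1$-epimorphic if and only if $D$ is a quasitree.}
\medskip

These results answer the Questions posed in \S3, \S4 and \S5 of \cite{Ku}.

\subsection{Notation and conventions}

{\footnotesize
\begin{itemize}
\item[(i)] As in \cite{Ku}, the composite of $f\colon a\to b$ and $g\colon b\to c$ is written $fg$. Shapes are small categories, while Frobenius categories may be large.
\item[(ii)] In a poset, $\Lambda(v):=\{a:a\le v\}$, $[s,t]:=\{a:s\le a\le t\}$ and $\oi st:=\{a:s<a<t\}$. Subsets carry the induced order. A subset $U$ is \emph{convex} if $[s,t]\subseteq U$ for all $s,t\in U$. Components, homology and contractibility of a poset refer to its simplicial complex of chains.
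\item[(iii)] The distinguished short exact sequences $U\mono V\epi W$ of an exact category are called \emph{pure}. Those of $\E(D)$ are defined pointwise. A pushout of a pure monomorphism is a pure monomorphism with the same cokernel \cite[Prop.~2.12]{Bu}.
\item[(iv)] If the outer components of a morphism of pure short exact sequences are pure monomorphisms, then so is the middle one, and the three cokernels form a pure short exact sequence \cite[Cor.~3.2, 3.6]{Bu}. In particular, $\Em(D)$ is closed under extensions in $\E(D)$.
\item[(v)] \emph{Bijective} means projective and injective. Residue classes in $\sE$ are underlined. If $i\colon U\mono N$ with $N$ bijective, then a morphism $U\to V$ vanishes in $\sE$ if and only if it factors over $i$.
\item[(vi)] The category $\sE$ is triangulated \cite[Ch.~I.2]{Ha}. Its shift $\Sigma$ sends $U$ to the cokernel of $i$. If $C$ is the pushout of $i$ and $u\colon U\to V$, then $U\to V\to C\to\Sigma U$ is a distinguished triangle.
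\item[(vii)] We say that $\E$ \emph{has exact coproducts} if small coproducts exist and preserve pure short exact sequences. Coproducts of bijectives are then projective, hence bijective. Therefore $\E\to\sE$ preserves coproducts.
\item[(viii)] For an additive category $\A$, the category $\mathrm C(\A)$ of complexes is a Frobenius category with respect to the degreewise split sequences. Its stable category is the homotopy category. It has exact coproducts if $\A$ has coproducts. Differentials lower the degree.
\end{itemize}}

\section{Shapes of dimension at most two}

\subsection{Bimodules}

\begin{aside}
We recall the Hochschild--Mitchell dimension, and produce free resolutions that are small enough to be used without infinite sums.
\end{aside}

A \emph{bimodule} over $D$ is a functor $M$ from $D^{\mathrm{op}}\times D$ to abelian groups. For $f\colon a'\to a$, $m\in M(a,b)$ and $g\colon b\to b'$, we write $fmg\in M(a',b')$. Let $\Z D$ be the bimodule whose value at $(a,b)$ has the basis $D(a,b)$. A bimodule is \emph{free} if it is a direct sum of representable bimodules
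\[
P_{a,b}:=\Z D(-,a)\otimes\Z D(b,-).
\]
It is free \emph{of finite type} if, for each $b$, only finitely many summands have second index $b$.

\begin{Definition}[\textsc{Mitchell} \cite{Mi}]
Let $\HH^n(D,M):=\mathrm{Ext}^n(\Z D,M)$, and let $\dim D$ be the projective dimension of the bimodule $\Z D$.
\end{Definition}

The normalised bar resolution $\B\to\Z D$ has $\B_n=\bigoplus P_{a_0,a_n}$, the sum being taken over all strings $a_0\to\dots\to a_n$ of non-identity morphisms. If $D$ is lower finite, each $\B_n$ is of finite type. Put
\[
\Omega:=\ker(\B_1\to\B_0)\cong\operatorname{coker}(\B_3\to\B_2).
\]
Then $\dim D\le2$ if and only if $\Omega$ is projective, if and only if $\HH^3(D,M)=0$ for all $M$.

An $n$-cochain assigns an element of $M(a_0,a_n)$ to each string $a_0\to\dots\to a_n$. It is \emph{normalised} if it vanishes on strings containing an identity. Both the cochains and the normalised cochains compute $\HH^*(D,M)$. The coboundary of a $2$-cochain $z$ is
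\[
(\delta z)_{f,g,l}=fz_{g,l}-z_{fg,l}+z_{f,gl}-z_{f,g}\,l .
\]

We call $D$ \emph{directed} if its endomorphisms are identities and its isomorphic objects are equal. Then $\Ob D$ is partially ordered by letting $a\le b$ if $D(a,b)\ne\emptyset$.

\begin{Lemma}\label{LemDirected}
If $D$ is lower finite, monic and of finite dimension, then a skeleton of $D$ is directed.
\end{Lemma}

\begin{proof}
Let $a\in\Ob D$. The finite monoid $G:=D(a,a)$ admits cancellation on one side, so it is a group. We must show that $G=1$.

Let $g\in G$ act on $M(a,a)$ by $m\mapsto g^{-1}mg$. This defines an exact functor from bimodules to $\Z G$-modules that preserves direct sums. The group $G$ permutes the basis $D(a,b)\times D(c,a)$ of $P_{b,c}(a,a)$ freely, because $g^{-1}f=f$ forces $g=1$ for a monomorphism $f$. So the functor preserves projectives. Hence $\Z G$, with the conjugation action, has finite projective dimension, and so has its direct summand $\Z\cdot1$. A finite group of finite cohomological dimension is trivial.
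\end{proof}

Let $D$ be directed. For a bimodule $M$, let $(\tp M)(a,b)$ be the quotient of $M(a,b)$ by the subgroup generated by all elements $fm$ and $mf$ with $f$ not an identity. The functor $\tp$ is right exact and preserves direct sums. It sends $P_{a,b}$ to a single copy of $\Z$, placed at $(a,b)$.

\begin{Lemma}\label{LemFree}
For a lower finite directed category $D$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $\dim D\le2$.
\item[\rm(ii)] The values of $\tp\Omega$ are free abelian groups, and $\HH_3(\tp\B)=0$.
\item[\rm(iii)] $\Omega$ is free of finite type.
\end{itemize}
\end{Lemma}

\begin{proof}
The first left derived functor of $\tp$ takes the value $\HH_3(\tp\B)$ on $\Omega$. So (ii) holds if $\Omega$ is a summand of a free bimodule. Thus (i) implies (ii). Clearly (iii) implies (i).

Assume (ii). Call a bimodule $M$ \emph{triangular} if $M(a,b)=0$ unless $a\le b$. A triangular $M$ with $\tp M=0$ vanishes. Indeed, $M(a,b)$ is then generated by the images of the groups $M(a',b)$ with $a<a'\le b$ and $M(a,b')$ with $a\le b'<b$, and we conclude by induction on the cardinality of $[a,b]$.

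The bimodule $\Omega\subseteq\B_1$ is triangular. Lifting bases of the groups $(\tp\Omega)(a,b)$, we obtain a morphism $\pi\colon P\to\Omega$ with $P$ free and triangular and with $\tp\pi$ invertible. Since $\tp\Omega$ is a quotient of $\tp\B_2$, the bimodule $P$ is of finite type. The cokernel of $\pi$ has zero top, so $\pi$ is surjective. The exact sequence
\[
0=\HH_3(\tp\B)\longrightarrow\tp\ker\pi\longrightarrow\tp P\xrightarrow{\ \sim\ }\tp\Omega
\]
now shows that $\ker\pi=0$.
\end{proof}

\subsection{Detours}

\begin{aside}
For a poset, we bound the dimension by a condition that involves only connected components.
\end{aside}

Let $D$ be a lower finite poset.

\begin{Definition}\label{DefDetour}
A \emph{detour} is a triple $s<v<t$ in $D$ for which there are $b,b'\in\oi vt$ that lie in different components of $\oi vt$, but in the same component of $\oi st\setminus\Lambda(v)$.
\end{Definition}

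\begin{Lemma}\label{LemContr}
If $D$ has no detour, then every component of every open interval $\oi st$ is contractible.
\end{Lemma}

\begin{proof}
We use induction on the cardinality $m$ of $\oi st$. Number its elements $v_1,\dots,v_m$ so that $v_j>v_k$ implies $j<k$, and put $U_k:=\{v_1,\dots,v_k\}$. We show by a second induction on $k$ that the components of $U_k$ are contractible, starting from $U_0=\emptyset$.

Put $v:=v_k$. Then
\[
\oi vt\subseteq U_{k-1}\subseteq\oi st\setminus\Lambda(v),
\]
and the complex of $U_k$ arises from that of $U_{k-1}$ by attaching the cone over $\oi vt$. Since $s<v<t$ is not a detour, a component of $U_{k-1}$ either misses this cone or meets it in exactly one component of $\oi vt$. That component is contractible by the first induction. A union of two contractible complexes with contractible intersection is contractible. Adding to the cone, one at a time, the components of $U_{k-1}$ that meet it, we see that the component of $v$ in $U_k$ is contractible. The other components are unchanged.
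\end{proof}

\begin{Lemma}\label{LemHomology}
If $\HH_1(\oi st;\Z)=0$ for all $s<t$, then $\dim D\le2$.
\end{Lemma}

\begin{proof}
For $n\ge2$, the group $(\tp\B_n)(s,t)$ has as a basis the chains $s=a_0<\dots<a_n=t$, that is, the $(n-2)$-simplices of $\oi st$. The two outer terms of the bar differential vanish under $\tp$. For $n\ge3$, the remaining terms give the simplicial boundary, up to sign. Hence
\[
(\tp\Omega)(s,t)\cong\HH_0(\oi st;\Z),\qquad \HH_3(\tp\B)(s,t)\cong\HH_1(\oi st;\Z).
\]
The first group is free, so Lemma \ref{LemFree} applies.
\end{proof}

\begin{aside}
\begin{Example}\label{ExDetour}
(i) A detour contains a chain $s<v<b<t$. So a poset without chains of four elements has no detour. This applies to the poset of nonempty faces of any simplicial complex of dimension $\le2$.

(ii) In the cube, viewed as the power set of $\{1,2,3\}$, the triple $\emptyset<\{1\}<\{1,2,3\}$ is a detour, because of the path $\{1,2\}>\{2\}<\{2,3\}>\{3\}<\{1,3\}$.
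\end{Example}
\end{aside}

\section{Lifting lemmata}

Let $\E$ be a Frobenius category and $D$ a small category.

\subsection{Free diagrams}\label{SecFree}

\begin{aside}
Free diagrams lift, and so do morphisms out of them. We resolve a given stable diagram by free ones.
\end{aside}

In Sections \ref{SecFree} and \ref{SecCones}, we assume that $D$ is lower finite or that $\E$ has exact coproducts. The \emph{free diagram} on a family $U=(U_a)_{a\in\Ob D}$ of objects of $\E$ is given by
\[
(\F U)_d:=\bigoplus_{f\colon a\to d}U_a ,
\]
where $g\colon d\to e$ maps the summand indexed by $f$ identically to the summand indexed by $fg$. Morphisms $\F U\to Y$ in $\E(D)$ correspond bijectively to families of morphisms $U_a\to Y_a$ in $\E$. Likewise, morphisms $\ul{\F U}\to X$ in $\sE(D)$ correspond bijectively to families of morphisms $U_a\to X_a$ in $\sE$.

\begin{Lemma}\label{LemFreeDiag}
Let $F,Y\in\E(D)$ with $F$ free.
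\begin{itemize}
\item[\rm(i)] Every morphism $\ul F\to\ul Y$ is the residue class of a morphism $F\to Y$.
\item[\rm(ii)] There is a pure short exact sequence $F\mono I\epi F'$ of free diagrams, independent of $Y$, such that $I$ is pointwise bijective and every morphism $F\to Y$ with residue class zero factors over $F\mono I$.
\item[\rm(iii)] If $D$ is monic, then $F\in\Em(D)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $F=\F U$. For (i), choose representatives of the morphisms $U_a\to Y_a$. For (ii), apply $\F$ to sequences $U_a\mono N_a\epi\Sigma U_a$ with $N_a$ bijective, and factor each $U_a\to Y_a$ over $N_a$. For (iii), note that $f\mapsto fg$ is injective, so that $g$ acts as the inclusion of a partial sum.
\end{proof}

\begin{Lemma}\label{LemRes}
Let $0\to P_2\to P_1\to P_0\to\Z D\to0$ be an exact sequence of bimodules with all $P_n$ free. Assume that $\E$ has exact coproducts, or that $D$ is lower finite and all $P_n$ are of finite type. Then for each $X\in\sE(D)$ there is a pointwise contractible complex
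\[
0\longrightarrow\ul F_2\longrightarrow\ul F_1\longrightarrow\ul F_0\xrightarrow{\ \varepsilon\ }X\longrightarrow0 \tag{1}
\]
in $\sE(D)$, where $F_0,F_1,F_2\in\E(D)$ are free.
\end{Lemma}

\begin{proof}
Let $\mathcal P$ be the category of direct sums of functors $\Z D(-,a)$, only finite sums being admitted under the second assumption. By the Yoneda lemma, a morphism in $\mathcal P$ is a matrix with entries in $\Z D$ that has finitely many nonzero entries for each summand of its source. Applying $X$ entrywise defines an additive functor $\hat X\colon\mathcal P\to\sE$ that sends $\Z D(-,a)$ to $X_a$.

For each $d$, the complex
\[
0\to P_2(-,d)\to P_1(-,d)\to P_0(-,d)\to\Z D(-,d)\to0
\]
lies in $\mathcal P$. Being a bounded exact complex of projective functors, it is contractible. Applying $\hat X$ and letting $d$ vary, we obtain a pointwise contractible complex in $\sE(D)$ that ends in $X$. If $P_n=\bigoplus_jP_{a_j,b_j}$, then
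\[
\hat X(P_n(-,d))=\bigoplus_j\bigoplus_{b_j\to d}X_{a_j}.
\]
As a functor of $d$, this is $\ul{\F U}$ for the family $U_b:=\bigoplus_{j:\,b_j=b}X_{a_j}$.
\end{proof}

\subsection{Two cones}\label{SecCones}

\begin{Lemma}\label{LemCone}
Let $u\colon U\to V$ and $i\colon U\mono I$ be morphisms in $\E(D)$, with $I$ pointwise bijective. Let $j\colon V\mono C$ be the pushout of $i$ along $u$. If $\ul u$ is pointwise a split monomorphism, then $\ul j$ is pointwise a cokernel of $\ul u$.
\end{Lemma}

\begin{proof}
In the distinguished triangle $U_d\to V_d\to C_d\to\Sigma U_d$, the first morphism is a split monomorphism, so the third is zero. Hence $\ul j_d$ is an epimorphism. It is also a weak cokernel of $\ul u_d$.
\end{proof}

\begin{Proposition}\label{PropLift}
If $X\in\sE(D)$ admits a pointwise contractible complex $(1)$ with free $F_0,F_1,F_2$, then $X$ has a lift. If $D$ is monic, it has a lift in $\Em(D)$.
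\end{Proposition}

\begin{proof}
By Lemma \ref{LemFreeDiag}(i), the first two differentials of (1) have representatives $u\colon F_2\to F_1$ and $v\colon F_1\to F_0$ in $\E(D)$. Lemma \ref{LemFreeDiag}(ii) provides sequences of free diagrams
\[
F_1\overset{i_1}{\mono}I_1\epi F_1',\qquad F_2\overset{i_2}{\mono}I_2\epi F_2',\qquad F_2'\overset{i_3}{\mono}I_3\epi F_2''.
\]

\emph{The first cone.} Pushing out $i_2$ along $u$ yields a pure short exact sequence
\[
F_1\overset{j}{\mono}C\overset{r}{\epi}F_2'.
\]
By Lemma \ref{LemCone}, $\ul j$ is pointwise a cokernel of $\ul u$. The morphisms $uv$ and $ui_1$ have residue class zero, so both factor over $i_2$. The pushout property gives $w\colon C\to F_0$ and $k\colon C\to I_1$ with $jw=v$ and $jk=i_1$.

Fix $d\in\Ob D$. A contraction of (1) at $d$ gives morphisms $\kappa,\kappa'$ in $\sE$ with $\kappa'\ul u_d+\ul v_d\kappa=1$. Hence $\ul j_d=\ul j_d\,\ul w_d\,\kappa\,\ul j_d$. Since $\ul j_d$ is an epimorphism, $\ul w_d\,\kappa\,\ul j_d=1$. So $\ul w$ is pointwise a split monomorphism. Moreover, $\varepsilon_d$ is a cokernel of $\ul v_d=\ul j_d\,\ul w_d$, and therefore of $\ul w_d$.

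\emph{The second cone.} Let $i:=(k\ \ ri_3)\colon C\to I_1\oplus I_3$. The triple $(i_1,i,i_3)$ is a morphism from $F_1\mono C\epi F_2'$ to the split sequence $I_1\mono I_1\oplus I_3\epi I_3$. By convention (iv), $i$ is a pure monomorphism, and its cokernel $C'$ sits in a sequence $F_1'\mono C'\epi F_2''$. Pushing out $i$ along $w$ yields
\[
F_0\mono Y\epi C'.
\]
By Lemma \ref{LemCone}, $\ul F_0\to\ul Y$ is pointwise a cokernel of $\ul w$. Since the same holds for $\varepsilon$, we have $\ul Y\cong X$ in $\sE(D)$.

The diagram $Y$ is an iterated extension of the free diagrams $F_0$, $F_1'$ and $F_2''$. If $D$ is monic, it therefore lies in $\Em(D)$, by Lemma \ref{LemFreeDiag}(iii) and convention (iv).
\end{proof}

\subsection{An obstruction}\label{SecObs}

\begin{aside}
We attach a $3$-cochain to a stable diagram, and show that it is a coboundary if the diagram lifts. Here $D$ and $\E$ are arbitrary.
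\end{aside}

Let $X\in\sE(D)$. For each $a$, choose a sequence $X_a\overset{i_a}{\mono}N_a\overset{p_a}{\epi}\Sigma X_a$ with $N_a$ bijective. For each $f\colon a\to b$, choose a representative $x_f$ of $X_f$ and morphisms $n_f\colon N_a\to N_b$ and $\sigma_f\colon\Sigma X_a\to\Sigma X_b$ with
\[
i_an_f=x_fi_b,\qquad p_a\sigma_f=n_fp_b .
\]
So $\ul\sigma_f=\Sigma X_f$. For $a\xrightarrow{f}b\xrightarrow{g}c$, choose $h_{f,g}\colon N_a\to X_c$ with
\[
i_ah_{f,g}=x_fx_g-x_{fg}.
\]
For $a\xrightarrow{f}b\xrightarrow{g}c\xrightarrow{l}d$, define $\theta_{f,g,l}\colon\Sigma X_a\to X_d$ by
\[
p_a\theta_{f,g,l}=n_fh_{g,l}-h_{fg,l}+h_{f,gl}-h_{f,g}x_l . \tag{2}
\]
This is possible because $i_a$ annihilates the right hand side. The residue classes form a $3$-cochain $\ul\theta$ with values in the bimodule $M_X\colon(a,b)\mapsto\sE(\Sigma X_a,X_b)$.

\begin{Lemma}\label{LemObs}
If $X$ has a lift, then $\ul\theta$ is a coboundary, whatever choices have been made.
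\end{Lemma}

\begin{proof}
Let $Y\in\E(D)$ have structure morphisms $y_f$, and let $u_a\colon X_a\to Y_a$ represent an isomorphism $X\to\ul Y$. Choose $k_f\colon N_a\to Y_b$ with $i_ak_f=x_fu_b-u_ay_f$, and put
\[
e_{f,g}:=n_fk_g-k_{fg}+k_fy_g .
\]
Expanding, and using that $Y$ is a functor, we find
\begin{align*}
i_ae_{f,g}&=(x_fx_g-x_{fg})u_c,\\
n_fe_{g,l}-e_{fg,l}+e_{f,gl}-e_{f,g}y_l&=(n_fn_g-n_{fg})k_l .
\end{align*}
By the first equation, $h_{f,g}u_c-e_{f,g}=p_az_{f,g}$ for some $z_{f,g}\colon\Sigma X_a\to Y_c$. By the second equation and (2),
\begin{align*}
&p_a(\sigma_fz_{g,l}-z_{fg,l}+z_{f,gl}-z_{f,g}y_l)\\
&\qquad=p_a\theta_{f,g,l}u_d+h_{f,g}(x_lu_d-u_cy_l)-(n_fn_g-n_{fg})k_l\\
&\qquad=p_a\theta_{f,g,l}u_d+(h_{f,g}i_c-n_fn_g+n_{fg})k_l .
\end{align*}
The last bracket is annihilated by $i_a$, so it equals $p_ar$ for some $r\colon\Sigma X_a\to N_c$. Cancel $p_a$ and pass to $\sE$, where $rk_l$ vanishes. We obtain $\ul\theta=\delta z'$ with $z'_{f,g}:=\ul z_{f,g}\,\ul u_c^{-1}$.
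\end{proof}

\section{Density}

\subsection{Categories}

\begin{aside}
Every class in $\HH^3$ is the obstruction of a diagram of two-term complexes. Together with Proposition \ref{PropLift}, this yields the classification.
\end{aside}

\begin{Proposition}\label{PropRealise}
Let $D$ be a small category with $\dim D\ge3$. Then there is a module category $\A$ over a small preadditive category such that, for $\E=\mathrm C(\A)$, some $X\in\sE(D)$ has no lift.
\end{Proposition}

\begin{proof}
Choose a bimodule $M$ and a normalised $3$-cocycle $\omega$ with values in $M$ that is not a coboundary. Embed $M$ into an injective bimodule $Q$, and write $z\mapsto\bar z$ for the projection onto $\bar Q:=Q/M$. As $\HH^3(D,Q)=0$, we have $\omega=\delta q$ for a normalised $2$-cochain $q$ with values in $Q$. Extend $q$ bilinearly to $\Z D$.

Define a preadditive category $S$ with the objects of $D$ by
\[
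S(a,b):=\Z D(a,b)\oplus\bar Q(a,b),\qquad (r,m)(r',m'):=(rr',\ rm'+mr'+\bar q_{r,r'}).
\]
Composition is associative since $\delta\bar q=0$, and the elements $(1,0)$ are identities since $q$ is normalised. Let $\A$ be the category of contravariant additive functors from $S$ to abelian groups. Via the projection $S\to\Z D$, each $Q(-,a)$ is an object of $\A$. Consider the complex
\[
X_a:=\big(Q(-,a)\xrightarrow{\ \partial\ }S(-,a)\big),\qquad \partial\colon z\mapsto(0,\bar z),
\]
placed in degrees $1$ and $0$. For $f\colon a\to b$ in $D$, let $x_f\colon X_a\to X_b$ be right multiplication by $f$ in degree $1$ and by $(f,0)$ in degree $0$. This is a chain map, and $x_1=1$.

By the Yoneda lemma, the graded maps $X_a\to X_b$ of degree $1$ correspond bijectively to the elements $z\in Q(a,b)$, via
\[
\rho(z)\colon S(-,a)\to Q(-,b),\qquad (r,m)\mapsto rz .
\]
We have $x_f\,\rho(z)\,x_g=\rho(fzg)$. The chain map $\partial\rho(z)+\rho(z)\partial$ is zero in degree $1$ and is right multiplication by $(0,\bar z)$ in degree $0$. So it vanishes if and only if $z\in M$, and for $z=q_{f,g}$ it equals $x_fx_g-x_{fg}$. In particular, the $x_f$ define a diagram $X\in\sE(D)$.

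In Section \ref{SecObs}, take for $N_a$ the mapping cone of $1_{X_a}$, and for $n_f$ the map induced by $x_f$. Chain maps $N_a\to X_b$ correspond to graded maps $\rho\colon X_a\to X_b$ of degree $1$, naturally in both complexes. Restriction along $i_a$ sends $\rho$ to $\partial\rho+\rho\partial$. Hence the chain maps $\Sigma X_a\to X_b$ correspond to the elements of $M(a,b)$. For degree reasons, there are no nonzero homotopies between such chain maps. This identifies $M_X$ with $M$ as a bimodule.

Let $h_{f,g}$ correspond to $\rho(q_{f,g})$. Then (2) gives $\ul\theta=\delta q=\omega$, which is not a coboundary with values in $M$. By Lemma \ref{LemObs}, $X$ has no lift.
\end{proof}

\begin{Theorem}\label{ThCat}
Let $D$ be a small category.
\begin{itemize}
\item[\rm(i)] Assume that $D$ is lower finite. Then $\Em(D)\to\sE(D)$ is dense for all Frobenius categories $\E$ if and only if $D$ is monic and $\dim D\le2$.
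\item[\rm(ii)] The functor $\Em(D)\to\sE(D)$ is dense for all Frobenius categories $\E$ with exact coproducts if and only if $D$ is monic and $\dim D\le2$.
\item[\rm(iii)] The functor $\E(D)\to\sE(D)$ is dense for all Frobenius categories $\E$ with exact coproducts if and only if $\dim D\le2$.
\end{itemize}
\end{Theorem}

\begin{proof}
\emph{Necessity.} In all three cases, Proposition \ref{PropRealise} gives $\dim D\le2$.

Suppose that $fl=gl$ for two different morphisms $f,g\colon a\to b$. Let $\E$ be the category of complexes of abelian groups, and let $X:=\Z D(a,-)$, placed in degree $0$. Then $X_f\ne X_g$ in $\sE$. But every $Y\in\Em(D)$ satisfies $Y_f=Y_g$, since $Y_l$ is a monomorphism. So $D$ must be monic in (i) and (ii).

\emph{Sufficiency in} (i). Passing to a skeleton affects neither the hypotheses nor the assertion. So we may assume that $D$ is directed, by Lemma \ref{LemDirected}. By Lemma \ref{LemFree},
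\[
0\to\Omega\to\B_1\to\B_0\to\Z D\to0
\]
is a resolution by free bimodules of finite type. Apply Lemma \ref{LemRes} and Proposition \ref{PropLift}.

\emph{Sufficiency in} (ii) \emph{and} (iii). Choose $\Omega'$ such that $\Omega\oplus\Omega'$ is free, and let $P$ be the sum of countably infinitely many copies of $\Omega\oplus\Omega'$. Then $\Omega\oplus P\cong P$ is free. Apply Lemma \ref{LemRes} to
\[
0\to\Omega\oplus P\to\B_1\oplus P\to\B_0\to\Z D\to0,
\]
and then Proposition \ref{PropLift}.
\end{proof}

\subsection{Posets}

\begin{aside}
We lay out a distinguished triangle along a detour. The obstruction then reduces to the Toda bracket of the triangle, and can be evaluated in any Frobenius category.
\end{aside}

\begin{Remark}\label{RemBlocks}
Let $D_1,\dots,D_m$, where $m\ge2$, be nonempty subsets of a poset $D$, called \emph{blocks}. Assume for each $j<m$ that every element of $D_j$ is smaller than every element of $D_{j+1}$, and that $D_j\cup D_{j+1}$ is convex. Let $A_1\xrightarrow{\alpha_1}\cdots\xrightarrow{\alpha_{m-1}}A_m$ be morphisms in $\E$.

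Put $X_a:=A_j$ if $a\in D_j$, and $X_a:=0$ if $a$ lies in no block. For $a\le a'$, let $x_{a,a'}$ be the identity if $a$ and $a'$ lie in the same block, $\alpha_j$ if $(a,a')\in D_j\times D_{j+1}$, and zero otherwise. Then, for $a\le a'\le a''$,
\[
x_{a,a'}x_{a',a''}-x_{a,a''}=
\begin{cases}
\alpha_j\alpha_{j+1}&\text{if }(a,a',a'')\in D_j\times D_{j+1}\times D_{j+2},\\
0&\text{otherwise.}
\end{cases}
\]
Indeed, we may assume $a\in D_j$ and $a''\in D_k$. If $k\le j+1$, then $a'\in D_j\cup D_k$, so one of the two factors is an identity and the other is $x_{a,a''}$. If $k\ge j+2$, then $x_{a,a''}=0$, and one of the factors is zero except in the displayed case.
\end{Remark}

\begin{Proposition}\label{PropDetour}
Let $D$ be a lower finite poset with a detour. If $\E(D)\to\sE(D)$ is dense, then $\sE$ is regular.
\end{Proposition}

\begin{proof}
Let $s<v<t$ and $b,b'$ be as in Definition \ref{DefDetour}. Let $K$ be the component of $b$ in $\oi vt$, so that $b'\notin K$. Put $W:=\oi st\setminus\Lambda(v)$.

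Every morphism of $\sE$ is isomorphic to the residue class of a pure monomorphism $\alpha\colon A\mono A'$, as one sees by adding a bijective summand to its target. So it suffices to treat such an $\ul\alpha$. Let $\beta\colon A'\epi A''$ be a cokernel of $\alpha$. Choose $\mu\colon A'\mono N$ with $N$ bijective, and let $p\colon N\epi\Sigma A$ and $p'\colon N\epi\Sigma A'$ be cokernels of $\alpha\mu$ and of $\mu$. Define $\gamma\colon A''\to\Sigma A$ and $\sigma\colon\Sigma A\to\Sigma A'$ by
\[
\beta\gamma=\mu p,\qquad p\sigma=p'.
\]
Then $\gamma\sigma=0$ and $\ul\sigma=\Sigma\ul\alpha$.

Apply Remark \ref{RemBlocks} to the blocks $[s,v]\setminus\{v\}$, $\{v\}$, $K$, $\{t\}$ and to the sequence
\[
A\xrightarrow{\ \alpha\ }A'\xrightarrow{\ \beta\ }A''\xrightarrow{\ \gamma\ }\Sigma A .
\]
The sets $\{v\}\cup K$ and $K\cup\{t\}$ are convex because $K$ is a component of $\oi vt$. Since $\alpha\beta=0$ and $\beta\gamma$ factors over $N$, we obtain a diagram $X\in\sE(D)$ with representatives $x_{a,a'}$.

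We compute its obstruction, indexing cochains by chains of elements. Choose $i_s:=\alpha\mu$, $p_s:=p$, $i_v:=\mu$, $p_v:=p'$ and $n_{s,v}:=1_N$, so that $\sigma_{s,v}=\sigma$. By Remark \ref{RemBlocks}, we may take $h_{v,c,t}:=p$ for $c\in K$, and all other $h$ equal to zero. For $a<a'$ in $W\cup\{v\}$, equation (2) reads $p\,\theta_{s,a,a',t}=n_{s,a}h_{a,a',t}$. Thus
\[
\theta_{s,a,a',t}=
\begin{cases}
1_{\Sigma A}&\text{if }a=v\text{ and }a'\in K,\\
0&\text{otherwise.}
\end{cases} \tag{3}
\]

By assumption and Lemma \ref{LemObs}, $\ul\theta=\delta z$ for some $z$. In particular,
\[
\ul\theta_{s,a,a',t}=\ul\sigma_{s,a}\,z_{a,a',t}-z_{s,a',t}+z_{s,a,t}-z_{s,a,a'}\,\ul x_{a',t}.
\]
For $a<a'$ in $W\cup\{v\}$, we have $\ul\sigma_{s,a}\in\{0,\ul\sigma\}$ and $\ul x_{a',t}\in\{0,\ul\gamma\}$. So the two outer terms lie in the subgroup
\[
J:=\ul\sigma\cdot\sE(\Sigma A',\Sigma A)+\sE(\Sigma A,A'')\cdot\ul\gamma\ \subseteq\ \sE(\Sigma A,\Sigma A).
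\]
Let $\varphi(a)$ be the class of $z_{s,a,t}$ modulo $J$. By (3), $\varphi$ is constant on the components of $W$, whence $\varphi(b)=\varphi(b')$. Again by (3), $\varphi(v)=\varphi(b')$, while $\varphi(v)-\varphi(b)$ is the class of $1$. Therefore $1\in J$, say $1=\ul\sigma\xi+\eta\ul\gamma$.

Composing with $\ul\sigma$ gives $\ul\sigma=\ul\sigma\,\xi\,\ul\sigma$. Since $\Sigma$ is an equivalence, $\ul\alpha=\ul\alpha\,\xi'\,\ul\alpha$ for some $\xi'$.
\end{proof}

\begin{Theorem}\label{ThPoset}
For a lower finite poset $D$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $D$ has no detour.
\item[\rm(b)] Every component of every open interval of $D$ is contractible.
\item[\rm(c)] $\HH_1(\oi st;\Z)=0$ for all $s<t$.
\item[\rm(d)] $\dim D\le2$.
\item[\rm(e)] $\Em(D)\to\sE(D)$ is dense for every Frobenius category $\E$.
\item[\rm(f)] $\E(D)\to\sE(D)$ is dense for at least one Frobenius category $\E$ such that $\sE$ is not regular.
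\end{itemize}
\end{Theorem}

\begin{proof}
Lemma \ref{LemContr} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. Lemma \ref{LemHomology} gives (c)$\Rightarrow$(d), and Theorem \ref{ThCat}(i) gives (d)$\Rightarrow$(e). For (e)$\Rightarrow$(f), note that the homotopy category of abelian groups is not regular, because of $2\colon\Z\to\Z$. Proposition \ref{PropDetour} gives (f)$\Rightarrow$(a).
\end{proof}

\begin{Corollary}
Let $D$ be an arbitrary poset. Then $\Em(D)\to\sE(D)$ is dense for all Frobenius categories $\E$ if and only if $D$ is lower finite and has no detour.
\end{Corollary}

\begin{proof}
It remains to see that lower finiteness is necessary. Suppose that $a_1,a_2,\dots$ are distinct elements below $d$. Let $\E$ be the category of finite $\Z/4$-modules. Put $X_{a_n}:=(\Z/2)^n$, put $X_a:=0$ for all other $a$, and let all non-identity morphisms of $D$ act as zero. The $X_{a_n}$ are pairwise non-isomorphic in $\sE$. So for a lift $Y\in\Em(D)$, the finite module $Y_d$ would have infinitely many submodules.
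\end{proof}

\begin{aside}
\begin{Example}
Let $\E$ be the category of finitely generated modules over a self-injective artin algebra whose radical has nonzero square, such as $\Z/p^3$. Choose an indecomposable projective $P$ with $\operatorname{rad}^2P\ne0$, and let $\alpha\colon P/\operatorname{soc}P\to P/\operatorname{rad}P$ be the projection. Then $\ul\alpha\ne0$, since a factorisation over the projective cover would give a surjection $P/\operatorname{soc}P\to P$. Any endomorphism $\alpha\beta$ of the indecomposable module $P/\operatorname{soc}P$ is non-injective, hence nilpotent. So $\ul{\alpha\beta\alpha}\ne\ul\alpha$, and $\sE$ is not regular.

Thus every finite poset with a detour carries a stable diagram of modules without a lift. By Example \ref{ExDetour}(ii), this includes the cube.
\end{Example}

\begin{Example}
A nontrivial finite group has infinite dimension by Lemma \ref{LemDirected}. By Proposition \ref{PropRealise}, it has an action up to homotopy on a two-term complex that cannot be lifted. For the group of order $2$, such an example was sought in \cite[\S3]{Ku}.
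\end{Example}

\begin{Example}\label{ExRegular}
Regular stable categories have to be excluded in (f). If $\E$ is the category of finite $\Z/p^2$-modules, then the full subcategory of modules annihilated by $p$ maps equivalently onto $\sE$. So $\E(D)\to\sE(D)$ is dense for every $D$.
\end{Example}
\end{aside}

\section{$1$-Epimorphy}

Following \cite[\S4]{Ku}, we call a functor $\mathcal V\to\mathcal U$ \emph{$1$-epimorphic} if, for any two functors $G,H$ from $\mathcal U$ to a common category, restriction is a bijection from the transformations $G\to H$ to the transformations $G|_{\mathcal V}\to H|_{\mathcal V}$.

We first remove the hypothesis of ind-flatness from the purely monomorphic replacement of \cite[\S2.2]{Ku}.

\begin{Lemma}\label{LemRepl}
Let $D$ be a finite poset and $Y\in\E(D)$. Then there is a morphism $g\colon Z\to Y$ with $Z\in\Em(D)$ such that $\ul g$ is an isomorphism.
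\end{Lemma}

\begin{proof}
Number the elements $d_1,\dots,d_m$ of $D$ so that $d_j<d_k$ implies $j<k$. Starting from $Z=0$, assume that we have $Z\in\Em(D)$ and $g\colon Z\to Y$ with $\ul g$ invertible at $d_1,\dots,d_{k-1}$. Put $d:=d_k$, and write $\F_dU$ for the free diagram on an object $U$ placed at $d$.

Choose $\iota\colon Z_d\mono N$ with $N$ bijective. Then $(g_d\ \ \iota)\colon Z_d\to Y_d\oplus N$ is a pure monomorphism. Let $Z'$ be the pushout of $\F_dZ_d\mono\F_d(Y_d\oplus N)$ along the canonical morphism $\F_dZ_d\to Z$. The cokernel of $Z\mono Z'$ is free, so $Z'\in\Em(D)$. The morphism $g$ and the projection $Y_d\oplus N\to Y_d$ induce $g'\colon Z'\to Y$. At $d$, the morphism $g'$ is this projection. At all $e\not\ge d$, it coincides with $g$. So $\ul g'$ is invertible at $d_1,\dots,d_k$.
\end{proof}

\begin{Theorem}\label{ThEpi}
Let $D$ be a finite poset, and let $\E$ be a Frobenius category with $\sE\ne0$. Then $\Em(D)\to\sE(D)$ is $1$-epimorphic if and only if $D$ is a quasitree.
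\end{Theorem}

\begin{proof}
That the functor is $1$-epimorphic for a quasitree is the Proposition of \cite[\S4]{Ku}.

Suppose that $D$ is not a quasitree. Among the open intervals that are not linearly ordered, choose $\oi st$ of least cardinality. For $v\in\oi st$, the intervals $\oi sv$ and $\oi vt$ are linearly ordered. So comparability is a transitive relation on $\oi st$, and $\oi st$ is disconnected. Choose $b,b'$ in different components, and let $K$ be the component of $b$. Choose a sequence $T\overset{i}{\mono}N\overset{p}{\epi}\Sigma T$ with $N$ bijective and $T$ not bijective.

Define set-valued functors $G,H$ on $\sE(D)$ by
\begin{align*}
G(X)&:=\{\xi\in\sE(T,X_s):\ \xi X_{s,b}=0\text{ and }\xi X_{s,b'}=0\},\\
H(X)&:=\sE(\Sigma T,X_t)\big/\big(\sE(\Sigma T,X_b)X_{b,t}+\sE(\Sigma T,X_{b'})X_{b',t}\big).
\end{align*}
For $Y\in\E(D)$, with structure morphisms $y_{a,a'}$, we define $\tau_Y\colon G(\ul Y)\to H(\ul Y)$. Given $\ul e\in G(\ul Y)$, choose $k\colon N\to Y_b$ and $k'\colon N\to Y_{b'}$ with $ik=ey_{s,b}$ and $ik'=ey_{s,b'}$. Since $Y$ commutes, there is a unique $z\colon\Sigma T\to Y_t$ with
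\[
pz=ky_{b,t}-k'y_{b',t}.
\]
Let $\tau_Y(\ul e)$ be the class of $\ul z$.

Another choice of $k$ has the form $k+pr$ and changes $z$ by $ry_{b,t}$; similarly for $k'$. Another representative of $\ul e$ has the form $e+ir$, and the choices $k+ry_{s,b}$ and $k'+ry_{s,b'}$ then give the same $z$. So $\tau_Y$ is well defined. A morphism in $\E(D)$ carries admissible choices of $k,k'$ to admissible choices, so $\tau$ is natural on $\E(D)$.

Apply Remark \ref{RemBlocks} to the blocks $\{s\}$, $K$, $\{t\}$. The sequences
\[
T\xrightarrow{\ i\ }N\xrightarrow{\ p\ }\Sigma T\qquad\text{and}\qquad T\longrightarrow0\longrightarrow\Sigma T
\]
give diagrams $Y,Y'\in\E(D)$ with $\ul Y\cong\ul Y'$. We have $\tau_{Y'}=0$. Taking $k=1_N$ and $k'=0$, we find $\tau_Y(1_T)=1_{\Sigma T}\ne0$ in $H(\ul Y)=\sE(\Sigma T,\Sigma T)$.

Lemma \ref{LemRepl} and the naturality of $\tau$ now yield $Z,Z'\in\Em(D)$ with $\ul Z\cong\ul Z'$, with $\tau_Z\ne0$ and with $\tau_{Z'}=0$. A transformation $G\to H$ is compatible with the isomorphism $\ul Z\cong\ul Z'$, so it cannot restrict to $\tau$ on $\Em(D)$.
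\end{proof}

\begin{aside}
\begin{Example}
The square, that is, the power set of $\{1,2\}$, is ind-flat and is not a quasitree. So ind-flatness does not imply $1$-epimorphy.
\end{Example}
\end{aside}

\section{Work of K\"unzer, Mitchell and others}\label{SecWork}

\subsection{Ind-flatness and Mitchell's criterion}

Let $D$ be a finite poset and $t\in D$. Let $R_t$ be the set of maximal elements of $\{a:a<t\}$. Define a graph $\Gamma_t$ whose vertices are the maximal elements of the sets $\Lambda(m)\cap\Lambda(m')$ for $m,m'\in R_t$, and in which a vertex $w\notin R_t$ is joined to $m\in R_t$ whenever $w<m$. This is the graph underlying K\"unzer's ind-crown of $\{a:a<t\}$. The poset $D$ is \emph{ind-flat} if every $\Gamma_t$ is a forest \cite[\S1.1, \S2.1]{Ku}.

\begin{Proposition}\label{PropFlat}
An ind-flat finite poset has no detour, and hence has dimension at most $2$.
\end{Proposition}

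\begin{proof}
Let $s<v<t$ and $b,b'$ be as in Definition \ref{DefDetour}. Enlarging $b$ and $b'$, we may assume that they lie in $R_t$. As they lie in different components of $\oi vt$, the element $v$ is maximal in $\Lambda(b)\cap\Lambda(b')$. So $v$ is a vertex of $\Gamma_t$, joined to $b$ and to $b'$.

Choose a sequence $b=c_0,\dots,c_n=b'$ in $\oi st\setminus\Lambda(v)$ whose consecutive terms are comparable, and choose $m_j\in R_t$ with $c_j\le m_j$. If $m_{j-1}\ne m_j$, choose a maximal element $w_j$ of $\Lambda(m_{j-1})\cap\Lambda(m_j)$ with $w_j\ge\min(c_{j-1},c_j)$. Then $w_j\ne v$, and $w_j$ is joined to $m_{j-1}$ and to $m_j$. So $\Gamma_t$ contains a walk from $b$ to $b'$ that avoids $v$, and is not a forest. The assertion on the dimension follows from Theorem \ref{ThPoset}.
\end{proof}

\textsc{Mitchell} characterised the finite posets of dimension $\le2$ in terms of suspended crowns \cite[Th.~35.7]{Mi}. So ind-flat posets satisfy his criterion, as was asked in \cite[\S5]{Ku}. Our proofs do not use the criterion itself. The relation between resolutions and the homology of open intervals in Lemma \ref{LemHomology} is well known; see \cite{Ci,IZ}.

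\begin{aside}
\begin{Example}\label{ExNotFlat}
Let $D=\{1,2,3\}\times\{+,-\}$, with $(i,\epsilon)<(j,\epsilon')$ if and only if $i<j$. For a maximal element $t$, the graph $\Gamma_t$ is a cycle of length $4$. So neither $D$ nor its opposite, which is isomorphic to $D$, is ind-flat. Similarly, the face poset of a finite $2$-dimensional simplicial complex is never ind-flat, since $\Gamma_t$ is a hexagon for each $2$-simplex $t$. By Example \ref{ExDetour}(i), all stable diagrams of these shapes lift.
\end{Example}
\end{aside}

\subsection{Derived categories and derivators}

\textsc{Rizzardo} and \textsc{Van den Bergh} consider a Grothendieck category $\mathcal C$ and an algebra $B$ over a field. Using $A_\infty$-techniques, they show that the forgetful functor $\mathrm D^b(\mathcal C_B)\to\mathrm D^b(\mathcal C)_B$ is dense if $B$ has Hochschild dimension $\le2$, the subscript denoting objects with a $B$-action. They also give counterexamples for certain fields $B$ of transcendence degree $3$ \cite[Prop.~B, Th.~C]{RV}. Sufficiency in Theorem \ref{ThCat}(iii) is a counterpart of their positive result. \textsc{Beckert} \cite[\S12]{Be} lifts diagrams over products of two finite free categories in strong derivators. We know of no earlier source for the classification in Theorem \ref{ThCat}, for the equivalence of (e) and (f) in Theorem \ref{ThPoset}, or for necessity in Theorem \ref{ThEpi}.

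Realising an object of projective dimension $2$ by two successive cones is a standard device; see \cite[\S2]{BM}. Proposition \ref{PropLift} carries it out with strict diagrams and keeps track of pure monomorphisms. Proposition \ref{PropRealise} rests on the classical description of third cohomology by crossed extensions; see \cite{BaM}.

\subsection{Spaces}

The cochain $\ul\theta$ is a version, for Frobenius categories, of the first obstruction of \textsc{Cooke} \cite{Co} and of \textsc{Dwyer}, \textsc{Kan} and \textsc{Smith} \cite{DKS}. That Toda brackets obstruct the rectification of diagrams such as the cube is also known in topology; see \cite[\S7]{BL}. What Proposition \ref{PropDetour} adds is that such a bracket can be placed on every lower finite poset of dimension $\ge3$, in every non-regular stable category.

Condition (b) of Theorem \ref{ThPoset} is strong enough to give a non-additive lifting result as well, with no hypothesis on fundamental groups. For a lower finite poset $D$, let $\mathfrak CD$ be the simplicial category with the objects of $D$ in which $\mathfrak CD(s,t)$ is the nerve of the set of chains with least element $s$ and greatest element $t$, ordered by inclusion. Composition is union. Simplicial functors on $\mathfrak CD$ are the homotopy coherent diagrams of shape $D$. We use the usual method of extension over cones; cf.\ \cite{BJT}.

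\begin{Proposition}
Let $D$ be a lower finite poset without detours, and let $\mathcal K$ be a category enriched in Kan complexes. Then every functor $X\colon D\to\pi_0\mathcal K$ is induced by a simplicial functor $\mathfrak CD\to\mathcal K$.
\end{Proposition}

\begin{proof}
For $s<t$, we construct a map from $\mathfrak CD(s,t)$ to the component $X_{s,t}$ of $\mathcal K(X_s,X_t)$, compatibly with composition, by induction on the cardinality of $\oi st$.

Let $L\subseteq\mathfrak CD(s,t)$ consist of the simplices $S_0\subseteq\dots\subseteq S_n$ with $S_0\ne\{s,t\}$. Then $L$ is the barycentric subdivision of the complex of $\oi st$, and $\mathfrak CD(s,t)$ is the cone over $L$. Cutting a simplex of $L$ at some $v\in S_0\cap\oi st$ writes it as a composite of simplices of $\mathfrak CD(s,v)$ and $\mathfrak CD(v,t)$. We send it to the composite of their images. By induction and associativity, the result does not depend on $v$. The same $v$ serves for all faces and degeneracies of the simplex, so we obtain a simplicial map $L\to X_{s,t}$.

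By Lemma \ref{LemContr}, the components of $L$ are contractible. Since $X_{s,t}$ is a connected Kan complex, the map is homotopic to a constant map and extends over the cone.
\end{proof}

\end{document}
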